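# Edit distance functions beyond split graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Martin determined the edit distance function of Forb(H) for split graphs H. We determine it for every graph H that can be made split by deleting at most min{χ(H), χ(H̄)} − 3 vertices, and we show that 3 cannot be replaced by 2. The answer is Martin's formula, except in one explicitly characterized case, where a third term appears. We also prove that Martin's formula holds exactly for all pseudo-split graphs and almost all perfect graphs. Finally, it holds asymptotically for random graphs of every fixed density, which proves a conjecture of Martin.

## 1. Introduction

Let Forb(H) be the class of graphs with no induced copy of H. Its *edit distance function* is

$$\mathrm{ed}_H(p)=\lim_{n\to\infty}\ \max_G\ \min_{G'\in \mathrm{Forb}(H)}\frac{|E(G)\triangle E(G')|}{\binom n2},$$

where G and G′ have vertex set [n] and G has $\lfloor p\binom n2\rfloor$ edges.

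Write χ = χ(H) for the chromatic number and θ = χ(H̄) for the clique cover number. We always assume that H is neither complete nor edgeless, so χ, θ ≥ 2. Editing a graph into a union of χ − 1 independent sets, or of θ − 1 cliques, shows that

$$\mathrm{ed}_H(p)\le \tau_H(p):=\min\left\{\frac{p}{\chi-1},\frac{1-p}{\theta-1}\right\}.$$

### Previous results

A graph is *split* if its vertex set is the union of a clique and an independent set. Martin [13, Theorem 1] proved that $\mathrm{ed}_H=\tau_H$ for every split graph H. For these graphs, χ and θ are the clique and independence numbers.

Other exact results concern particular families, sometimes on a restricted range of p. These include $K_{2,t}$ [15], cycles and their powers [2, 8, 12], paths and related graphs [7], and word-representable and comparability graphs [9]. For general H, Cox, Martin and McGinnis [5] showed that $\mathrm{ed}_H$ and $\tau_H$ have the same slopes at 0 and 1. I know of no earlier extension of the split graph theorem.

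For H = G(n,ρ) with ρ fixed, Martin [14] conjectured formula (2) below, which says that $\mathrm{ed}_H=(1+o(1))\tau_H$. Martin and Riasanovsky [16] proved it for ρ ∈ [1 − 1/φ, 1/φ] ≈ [0.382, 0.618], where φ is the golden ratio. For smaller ρ they proved it when p ≥ 1/3, and for larger ρ when p ≤ 2/3.

### New results

Let k = k(H) be the least number of vertices whose deletion makes H split. Two disjoint vertex sets are *anticomplete* if no edge joins them. Since $\mathrm{ed}_H(p)=\mathrm{ed}_{\bar H}(1-p)$ and k(H) = k(H̄), it suffices to treat χ ≤ θ.

Call H *exceptional* if χ < θ and no partition of V(H) into θ cliques contains two anticomplete cliques.

**Theorem 1.** *Let 2 ≤ χ ≤ θ and k ≤ max{0, χ − 3}. If H is not exceptional, then $\mathrm{ed}_H=\tau_H$. If H is exceptional, then for all p ∈ [0,1],*

$$\mathrm{ed}_H(p)=\min\left\{\frac{p}{\chi-1},\ \frac{1-p}{\theta-2p},\ \frac{1-p}{\theta-1}\right\}.\tag{1}$$

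*Moreover, H can be exceptional only if 1 ≤ θ − χ ≤ k.*

The case k = 0 is Martin's theorem. Up to complementation, Theorem 1 covers every h-vertex graph that contains a clique and a disjoint independent set, each of size at least h/3 + 1. These are $2^{(7/18+o(1))h^2}$ labelled graphs, whereas there are $2^{(1/4+o(1))h^2}$ split graphs.

In (1), the middle term is strictly the smallest for p slightly below 1/2. The next result shows that this case occurs and that the bound on k is sharp.

**Proposition 2.**

(a) *For all d ≥ 1 and χ ≥ d + 3, there is an exceptional graph with chromatic number χ and θ − χ = k = d.*

(b) *There are infinitely many graphs with χ < θ and k = χ − 2 for which $\mathrm{ed}_H(p)$ is strictly smaller than the right side of (1) for some p.*

A graph is *pseudo-split* if it has no induced $C_4$ or $2K_2$.

**Theorem 3.** *We have $\mathrm{ed}_H=\tau_H$ for every pseudo-split graph H, and for a proportion 1 − o(1) of the perfect graphs H on [n].*

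**Theorem 4 (Martin's conjecture).** *Fix ρ ∈ (0,1) and let H = G(n,ρ). With high probability, uniformly in p ∈ [0,1],*

$$\mathrm{ed}_H(p)=(1+o(1))\,\frac{2\log n}{n}\,\min\left\{\frac{p}{-\log(1-\rho)},\frac{1-p}{-\log\rho}\right\}.\tag{2}$$

Logarithms are natural. "With high probability" (whp) means with probability tending to 1 as n → ∞.

## 2. Colored regularity graphs

A *colored regularity graph* (CRG) K is a complete graph whose vertices are white or black and whose edges are white, black or gray. We write H ↦ K if there is a map V(H) → V(K) such that:

- adjacent vertices go to a single black vertex, or to the ends of a black or gray edge;
- distinct nonadjacent vertices go to a single white vertex, or to the ends of a white or gray edge.

Let $M_K(p)$ be the matrix whose uv entry is p, 1 − p or 0 according as uv is white, black or gray. Diagonal entries use the color of the vertex. Let $g_K(p)$ be the minimum of $x^TM_K(p)x$ over probability vectors x. Call K a *p-core* if deleting any vertex strictly increases $g_K(p)$; a single vertex counts as a p-core. We write $x(U)=\sum_{u\in U}x_u$.

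We use the following facts from [1, 10, 12], which are also collected in [13, Sections 2–3].

- **(F1)** The function $\mathrm{ed}_H$ is concave. For 0 < p < 1, we have $\mathrm{ed}_H(p)=\min\{g_K(p):H\not\mapsto K\}$, and a p-core attains the minimum.
- **(F2)** The optimal vector x of a p-core is positive and satisfies $M_K(p)x=g_K(p)\mathbf 1$.
- **(F3)** If p ≤ 1/2, a p-core has no black edges.

Let $L_{m,j}$ be the CRG with m black vertices, j disjoint white edges, and all other edges gray. Suppose p ≤ 1/2. A white edge whose ends have total weight y contributes at least y²/2 to the quadratic form, including the diagonal terms. Equality holds for equal weights. Hence the Cauchy–Schwarz inequality gives

$$g_{L_{m,j}}(p)=\left(2j+\frac{m-2j}{1-p}\right)^{-1}=\frac{1-p}{m-2jp}.\tag{3}$$

## 3. Books in weighted graphs

A *(d,m)-book* in a graph is a set of m vertices, at least d of which are adjacent to all the other vertices of the set. Given vertex weights x, let $\bar x_v$ be the total weight of the non-neighbors of v, excluding v itself.

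Part (i) of the next lemma is essentially the argument in Case 2a of [13]. Parts (ii) and (iii) are the new ingredients.

**Lemma 5.** *Let a ≥ c ≥ 1 be integers. Let G be an n-vertex graph with a positive probability vector x such that*

$$a x_v+c\,\bar x_v<1\quad\text{for every vertex }v.\tag{4}$$

(i) *G contains a (c, a+1)-book. In particular, n ≥ a + 1.*

(ii) *If n = a + 1, then at most ⌈a/c⌉ vertices have a non-neighbor.*

(iii) *If n ≥ a + 2 and c ≥ 2, then G contains a (c−1, a+2)-book.*

*Proof.* (i) By (4), $x_v+\bar x_v<1/c$. So every clique with at most c vertices has a common neighbor. Build a clique S of size c by repeatedly adding a heaviest common neighbor of the vertices already chosen.

Let U consist of S and its common neighbors. Put

$$R=V(G)\setminus U,\qquad r=x(R),\qquad \mu=x(S)/c.$$

By the greedy choice, every vertex of U∖S has weight at most μ. Thus 1 − r ≤ |U|μ. Every vertex of R has a non-neighbor in S, so summing (4) over S gives

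$$r\le\sum_{v\in S}\bar x_v<1-a\mu.\tag{5}$$

Therefore aμ < 1 − r ≤ |U|μ, and |U| ≥ a + 1.

(ii) Let E be the set of vertices having a non-neighbor. Summing (4) over all a + 1 vertices gives $x(E)\le\sum_v\bar x_v<1/c$. Every weight is below 1/a, so more than a(1 − 1/c) vertices lie outside E. Hence |E| < 1 + a/c, which gives |E| ≤ ⌈a/c⌉.

(iii) First let c = 2, and write N[v] for the closed neighborhood of v. Then

$$\sum_u x_u|N[u]|=\sum_v(1-\bar x_v)>n-\frac{n-a}{2}\ge a+1.$$

So some N[u] has at least a + 2 vertices, as required.

Now let c ≥ 3, and suppose there is no (c−1, a+2)-book. In the notation of (i), we then have |U| = a + 1 and R ≠ ∅. Let D ⊇ S be the set of vertices of U adjacent to all other vertices of U.

Every z ∈ R has at most c − 2 neighbors in D, since otherwise U ∪ {z} is a forbidden book. In particular, z has at least two non-neighbors in S. So (5) improves to

$$2r<1-a\mu\le 1-\frac{a(1-r)}{a+1},\qquad\text{whence}\qquad r<\frac1{a+2}.\tag{6}$$

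Every vertex of U∖D has a non-neighbor in U, and every vertex of R has at least two. Summing (4) over U therefore gives

$$x(U\setminus D)+2r\le\sum_{u\in U}\bar x_u<\frac{1+ar}{c}.$$

Thus x(D) > 1 + r − (1 + ar)/c. On the other hand, any z ∈ R gives

$$x(D)\le \bar x_z+\frac{c-2}{a}<\frac1c+\frac{c-2}{a}.$$

Combining the two bounds and multiplying by c, we obtain

$$\frac{(c-2)(a-c)}{a}<r(a-c).$$

This is impossible if a = c. If a > c, it gives r > 1/a, contradicting (6). ∎

## 4. Reduction to weighted graphs

In Sections 4 and 5, assume 2 ≤ χ ≤ θ and put **c = χ − 1** and **a = θ − 1**. Consider the following condition, in which empty sets are allowed.

**(M)** For each 1 ≤ i ≤ χ − 1, the set V(H) is a union of i independent sets and χ − i cliques.

Condition (M) holds whenever k ≤ χ − 2. Indeed, V(H) then consists of a clique, an independent set and k single vertices, and a single vertex can play either role.

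**Lemma 6.** *Suppose (M) holds and 0 < p ≤ 1/2. Let K be a p-core with $H\not\mapsto K$ and $g:=g_K(p)<\tau_H(p)$. Then all vertices of K are black and all edges are white or gray. The graph G of gray edges, with the optimal weights, satisfies (4).*

*Proof.* Every nonzero entry of $M_K(p)$ is at least p. By (F2), a vertex and its non-gray neighbors have total weight at most g/p < 1/c. Hence every vertex lies in a gray clique of size c + 1 = χ.

If such a clique had i ≥ 1 white vertices, then H ↦ K. This follows from (M) when i < χ, and from χ-colorability when i = χ. So all vertices are black. By (F3), no edge is black.

Finally, 1 − p > ag and p > cg, so (F2) gives

$$g=(1-p)x_v+p\bar x_v>g(ax_v+c\bar x_v).\qquad∎$$

For such a K, the relation H ↦ K has a simple meaning. We must partition V(H) into cliques and assign them to distinct vertices of G, so that cliques assigned to nonadjacent vertices are anticomplete. In particular:

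**(B)** If G contains a (d,m)-book, and H has a partition into at most m cliques of which all but at most d are pairwise anticomplete, then H ↦ K.

On [1/2,1], the upper bound $\tau_H(p)=(1-p)/a$ is linear and vanishes at 1. Concavity therefore gives:

**(C)** If $\mathrm{ed}_H(1/2)=\tau_H(1/2)$, then $\mathrm{ed}_H=\tau_H$ on [1/2,1].

Both functions also vanish at 0. Combining (F1), Lemma 6, Lemma 5(i), (B) and (C) gives the following criterion.

**Corollary 7.** *Suppose that 2 ≤ χ ≤ θ and (M) holds. If H has a partition into θ cliques, all but at most χ − 1 of which are pairwise anticomplete, then $\mathrm{ed}_H=\tau_H$.*

## 5. Proof of Theorem 1

Partition V(H) into a clique Q, an independent set I, and a set X of size k. Note that |Q| ≤ χ and that (M) holds.

**Claim.** *If 0 < p ≤ 1/2 and $\mathrm{ed}_H(p)<\tau_H(p)$, then H is exceptional and $\mathrm{ed}_H(p)=(1-p)/(\theta-2p)$.*

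To prove the claim, take a p-core K attaining the minimum in (F1). Let G be its gray graph, as in Lemma 6.

**Case 1: c ≥ 2.** Here k ≤ c − 2. Fix a partition 𝒫 of V(H) into a + 1 cliques.

Remove the vertices of Q from their cliques in 𝒫, and add Q as a new clique. This gives at most a + 2 cliques. Apart from Q and the at most k cliques meeting X, they are single vertices of I. So all but at most c − 1 of them are pairwise anticomplete. By (B) and Lemma 5(i),(iii), G has exactly a + 1 vertices.

Suppose a ≥ 2c. The number of members of 𝒫 that avoid Q ∪ X is at least

$$(a+1)-(c+1)-(c-2)=a-2c+2\ge a/c.$$

These members are single vertices of I. By Lemma 5(ii), we can assign one of them to each vertex of G that has a non-neighbor. Assigning the remaining members of 𝒫 bijectively to the remaining vertices gives H ↦ K, a contradiction.

Thus a < 2c. The graph G is not complete, since otherwise 𝒫 gives H ↦ K. By Lemma 5(ii), it follows that a > c and that G has exactly one non-edge. Hence $K=L_{\theta,1}$.

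Given χ < θ, the statement $H\not\mapsto L_{\theta,1}$ says precisely that H is exceptional. The claim now follows from (3).

**Case 2: c = 1.** Here k = 0, so this case is covered by [13]. We include a short version of the argument, showing that H ↦ K.

As H is split and bipartite, we may take Q = {q₁,q₂}. No vertex of I is adjacent to both q₁ and q₂.

If one of q₁, q₂ has no neighbor in I, then |I| ≤ a. Apply Lemma 5(i) and (B) to the partition into Q and the single vertices of I.

Otherwise, pair each $q_j$ with a neighbor in I to form a clique $C_j$. This shows that |I| = a + 1. Of the remaining a − 1 vertices of I, we may assume that ℓ ≤ ⌊(a−1)/2⌋ are adjacent to q₂. If G has a vertex of degree at least a + 1, then (B) again applies to Q and the single vertices of I. So assume that all degrees in G are at most a.

Condition (4) now reads $x(N(v))>(a-1)x_v$. Thus a heaviest vertex v₁ has degree exactly a. Its heaviest neighbor v₂ has weight at least $(a-1)x_{v_1}/a$, so

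$$\deg v_2\ge x(N(v_2))/x_{v_1}>(a-1)^2/a>a-2.$$

Hence v₂ has at least max{a − 2, 0} ≥ ℓ neighbors other than v₁. Assign $C_j$ to $v_j$, and assign the ℓ remaining neighbors of q₂ to distinct other neighbors of v₂. At least a − 1 − ℓ neighbors of v₁ are still unused, and they receive the rest of I. So H ↦ K, a contradiction. This proves the claim.

**The formula.** If H is not exceptional, the claim and (C) give $\mathrm{ed}_H=\tau_H$.

If H is exceptional, then $H\not\mapsto L_{\theta,1}$. So (3) and the claim give (1) for p ≤ 1/2. The last two terms of (1) agree at p = 1/2, and the last is the smaller for p > 1/2. Thus (C) gives (1) on [1/2,1].

**The range of exceptional graphs.** Suppose θ > χ + k, and take a partition into θ cliques. At most |Q| + k ≤ θ − 1 of them meet Q ∪ X. If two cliques avoid Q ∪ X, they are anticomplete.

Otherwise exactly one clique {u} avoids Q ∪ X. Then |Q| = χ, and the vertices of Q ∪ X lie in distinct cliques. Since H has no clique of size χ + 1, the vertex u has a non-neighbor q ∈ Q. The clique containing q lies in {q} ∪ I, so it is anticomplete to {u}.

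In both cases H is not exceptional. ∎

## 6. Proof of Proposition 2

**(a)** Take a clique $Q=\{q_1,\dots,q_\chi\}$, an independent set $I=\{u_1,\dots,u_{\chi+d}\}$, and an independent set X of size d. Add the edges $q_iu_i$ for i ≤ χ, and all edges between X and I.

Give $q_i$ color i, give X color 1, and give $u_i$ a color in [χ]∖{1,i}. This shows that the chromatic number is χ.

There is a perfect matching between I and Q ∪ X, so θ = χ + d. Every vertex of I has an independent neighborhood, so every partition into θ cliques is such a matching. Two matching edges that meet Q are joined by an edge of Q. A matching edge that meets X is joined to all the others. So H is exceptional.

Clearly k ≤ d, and Theorem 1 gives k ≥ d.

**(b)** Let t ≥ 3 and c = 3t. Call the elements of $P=\mathbb Z_t\times\{1,2,3\}$ *points*. Choose a family I of c + 2 *lines*, consisting of the three sets $\mathbb Z_t\times\{j\}$ and any 3t − 1 of the t² triples

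$$\{(y,1),(z,2),(y+z,3)\}.$$

Each line has between 3 and t points, and two lines share at most one point.

Define H on P ∪ {q₀} ∪ X ∪ I, where |X| = c − 1, with the following edges:

- P ∪ {q₀} is a clique;
- each line is adjacent to its points;
- each line is adjacent to all of the independent set Y = X ∪ {q₀}.

Give X the color of q₀, and give each line the color of a point outside it. This shows that χ = c + 1.

The three lines $\mathbb Z_t\times\{j\}$ extend to three cliques covering P ∪ {q₀}, and the other lines can be matched to X. Since I is independent, θ = c + 2. Deleting X shows that k ≤ χ − 2.

Suppose that $H\mapsto L_{\theta+1,2}$. The fibers of the map are c + 3 possibly empty cliques, among which are two disjoint anticomplete pairs. Exactly one fiber Z contains no line, and exactly three fibers avoid Y. If one member of an anticomplete pair contains a line, then the other avoids Y.

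It follows that the pairs have the form {C₁,C₂} and {Z,C₃}, and that the fibers avoiding Y are C₁, C₂ and Z. Let C₀ be the fiber containing q₀, and let $u_j$ be the line in $C_j$.

No point is adjacent to X, so all points lie in C₀ ∪ C₁ ∪ C₂ ∪ Z. Since P is a clique and C₁, C₂ are anticomplete, we may assume that C₂ contains no point. Thus

$$P\subseteq u_0\cup u_1\cup Z.$$

If C₃ = C₀, then Z is anticomplete to q₀ and contains no point. This gives 3t ≤ 2t, which is false.

Otherwise u₃ is distinct from u₀ and u₁, and no point of u₃ lies in Z. Then u₃ ⊆ u₀ ∪ u₁, so |u₃| ≤ 2, which is also false.

Hence $H\not\mapsto L_{\theta+1,2}$. By (3), for p slightly below 1/2,

$$\mathrm{ed}_H(p)\le\frac{1-p}{\theta+1-4p}<\frac{1-p}{\theta-2p}<\tau_H(p).$$

Theorem 1 now forces k = χ − 2. ∎

## 7. Proof of Theorem 3

**Pseudo-split graphs.** This class is closed under complementation, so assume χ ≤ θ. Split graphs are covered by Theorem 1. By [3], any other pseudo-split graph consists of a clique Q, an independent set I, and an induced 5-cycle that is completely joined to Q and anticomplete to I.

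Deleting a vertex of the cycle leaves a split graph, and χ ≥ 3. So (M) holds. Partition the cycle into three cliques, add Q to one of them, and take the vertices of I singly. This is a partition into θ = |I| + 3 cliques, all but two of which are pairwise anticomplete. Corollary 7 applies.

**Almost all perfect graphs.** We use the results of McDiarmid and Yolov [17, Section 2], which build on a theorem of Prömel and Steger. Up to relabelling, complementation, and an error o(1) in total variation distance, a uniformly random perfect graph on [n] is generated as follows.

1. Choose an independent set I of random size, which is whp (1/2 + o(1))n.
2. Choose a uniformly random partition $V_1,\dots,V_t$ of the other m vertices, and form the complete multipartite graph with these parts.
3. Add each edge between I and its complement independently with probability 1/2.

The same section records the following properties of the random partition. Whp, t = (1 + o(1))m/log m and the largest part has size O(log m). Whp there are also (1 + o(1)) log m parts of size 1 and (1/2 + o(1)) log² m parts of size 2.

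Order the parts by increasing size. Then whp

$$|V_{j+1}|\le j\qquad(1\le j\le t-1).\tag{7}$$

For j = 1, this holds because there are at least two parts of size 1. For $2\le j\le|V_t|$, it holds because there are more than $|V_t|$ parts of size 2. For larger j it is trivial.

We have t ≤ χ ≤ t + 1 ≤ |I| ≤ θ. Given 1 ≤ i ≤ t − 1, put j = t − i. By (7), the parts $V_1,\dots,V_{j+1}$ can be covered by j ≤ χ − i cliques. The other parts and I are i independent sets. If χ = t + 1, the cover for i = t − 1 also serves for i = t. So (M) holds.

Before step 3, fix J ⊆ I with |J| = t − 1. By the Chernoff bound, whp every vertex outside I has at least $|V_t|$ neighbors in J. So each part $V_j$ can separately be matched greedily into J.

Each vertex of J forms a clique with its partners, since they lie in distinct parts. These t − 1 ≤ χ − 1 cliques and the single vertices of I∖J partition V(H). Thus θ = |I|, and Corollary 7 applies. ∎

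## 8. Proof of Theorem 4

Put A = −log ρ and B = −log(1 − ρ), and fix 0 < ε < 1. Implicit constants depend only on ρ and ε, and n is large. Put $t=\lfloor n/\log^2 n\rfloor$.

A *template* is a graph T on [n] whose edges are labelled "present" or "absent". These labels have costs A and B respectively. Write w(J) for the total cost of an edge set J. Call T *light* if the edges at each vertex have total cost at most (2 − ε) log n.

Given a graph H on [n], a permutation π *violates* an edge ij of T if the status of π(i)π(j) in H disagrees with the label.

**Lemma 8.** *Whp, H = G(n,ρ) has the following property: for every light template, some permutation violates at most t edges.*

The proof uses a second moment estimate in the spirit of Riordan [18]. Strengthening a weak second moment bound by concentration is an idea of Frieze [6].

*Proof.* A light template has maximum degree at most Δ = ⌈2 log n / min{A,B}⌉. So there are exp(O(n log² n)) light templates.

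Fix a light template T. Let 𝓑 be the set of graphs for which every permutation violates more than t edges of T. By the union bound, it suffices to prove that

$$\mathbb P(\mathcal B)\le\exp(-n^{3/2}).\tag{8}$$

Call π a *copy* if it violates no edge. Let X be the number of copies, and let $\mu=\mathbb EX=n!\,e^{-w(T)}$. Write πT for the image of E(T) under π. With λ = 1/log n, define

$$\Phi=\sum_{\pi,\pi'\text{ copies}}\exp\big(\lambda|\pi T\cap\pi'T|\big)\ \ge X^2.$$

*Step 1. We show that*

$$\mathbb E\Phi\le\mu^2\exp(O(\log^6n)).\tag{9}$$

For a permutation σ, let $J_\sigma$ be the set of edges of T that σ maps to edges of T. If $\sigma=\pi'^{-1}\pi$, then the probability that π and π′ are both copies is either 0 or $\exp(-2w(T)+w(J_\sigma))$. So, for uniformly random σ,

$$\mathbb E\Phi\le\mu^2\,\mathbb E_\sigma\exp\big(w(J_\sigma)+\lambda|J_\sigma|\big).$$

Since T is light and λΔ = O(1), a component of $J_\sigma$ with v ≥ 2 vertices contributes at most

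$$b(v):=\min\{(A+B+1)v^2,\ (1-\varepsilon/3)v\log n\}$$

to the exponent. Choosing a spanning tree in each such component gives

$$\frac{\mathbb E\Phi}{\mu^2}\le\sum_{\mathcal S}\mathbb P\big(E(S)\subseteq J_\sigma\text{ for all }S\in\mathcal S\big)\prod_{S\in\mathcal S}e^{b(|S|)}.$$

Here 𝒮 ranges over all collections, possibly empty, of vertex-disjoint subtrees of T with at least two vertices each, and |S| counts vertices.

A tree with v vertices has at most $n\Delta^{v-1}$ embeddings in T. The probability that σ takes prescribed distinct values at u vertices is $(n-u)!/n!\le(e/n)^u$. So the probability in the last display is at most

$$\prod_{S\in\mathcal S}n\Delta^{|S|-1}(e/n)^{|S|}.$$

Also, T has at most $n\Delta^{2v-2}$ subtrees with v vertices, since each is traced by a walk of length 2v − 2. Dropping the disjointness condition and using 1 + y ≤ eʸ, we obtain

$$\frac{\mathbb E\Phi}{\mu^2}\le\exp\Big(\sum_{v\ge2}n^2(e\Delta^3/n)^ve^{b(v)}\Big).$$

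For v ≤ 12/ε we have b(v) = O(1), so these terms sum to O(log⁶ n). For v > 12/ε, the term is at most $n^{2-\varepsilon v/4}$, so these terms sum to o(1). This proves (9).

*Step 2. The random graph is far from 𝓑 with probability at least exp(−O(log⁶ n)).*

We may assume that 𝓑 ≠ ∅. Let $s=n^{7/4}$, and let 𝒩 be the set of graphs that differ from some member of 𝓑 in at most s pairs.

Suppose H ∈ 𝒩, and let Z be such a set of pairs. Every copy π in H satisfies |πT ∩ Z| > t. Let $X_f$ count the copies π with f ∈ πT. By Cauchy–Schwarz,

$$\sum_{\pi,\pi'\text{ copies}}|\pi T\cap\pi'T|\ge\sum_{f\in Z}X_f^2\ge\frac{t^2X^2}{s}.$$

Jensen's inequality now shows that, on 𝒩,

$$\Phi\ge X^2\exp(\lambda t^2/s)\ge X^2\exp(n^{1/5}).$$

By (9), $\mathbb E[X^2\mathbf 1_{\mathcal N}]=o(\mu^2)$, and hence $\mathbb E[X\mathbf 1_{\mathcal N^c}]\ge\mu/2$. Another application of Cauchy–Schwarz gives

$$\mathbb P(\mathcal N^c)\ge\frac{\mu^2}{4\,\mathbb EX^2}\ge\exp(-O(\log^6n)).\tag{10}$$

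*Step 3. Concentration.*

Let D be the Hamming distance from H to 𝓑. Put d = 𝔼D and $N=\binom n2$. Changing one pair changes D by at most 1. By the bounded differences inequality [11], for y ≥ 0 each of the events D ≥ d + y and D ≤ d − y has probability at most exp(−2y²/N). Therefore

$$\mathbb P(\mathcal B)\,\mathbb P(\mathcal N^c)\le\exp\Big(-\frac{2d^2+2\max\{s-d,0\}^2}{N}\Big)\le\exp(-s^2/N)\le\exp(-2n^{3/2}).$$

Together with (10), this proves (8). ∎

*Proof of Theorem 4.* By Bollobás's theorem [4], whp

$$\chi=(1+o(1))\frac{Bn}{2\log n},\qquad\theta=(1+o(1))\frac{An}{2\log n}.$$

So $\mathrm{ed}_H\le\tau_H$ gives the upper bound in (2).

For the lower bound, let H have the property in Lemma 8, and put $p_*=B/(A+B)$. Let K be any $p_*$-core with

$$\gamma:=(A+B)\,g_K(p_*)\le(2-2\varepsilon)\frac{\log n}{n}.$$

We show that H ↦ K. All estimates below are uniform in K.

The matrix $W=(A+B)M_K(p_*)$ has entries A, B and 0 for black, white and gray respectively. By (F2), the optimal vector satisfies $Wx=\gamma\mathbf 1$. So each vertex and its non-gray neighbors have total weight O(log n / n).

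We can therefore greedily choose a gray clique S of size t. Let V′ be the set of vertices outside S that are joined in gray to all of S. Then x(V′) = 1 − O(1/log n).

Put m = ⌈(1 + ε/4)n⌉. Sample $y_1,\dots,y_m$ independently from x conditioned on V′. Given $y_i$, the quantity $\sum_{j\ne i}W_{y_iy_j}$ is a sum of independent bounded nonnegative variables. Its mean is at most

$$m\gamma/x(V')\le(2-3\varepsilon/2)\log n,$$

and so its variance is O(log n). By Chebyshev's inequality, it exceeds (2 − ε) log n with probability O(1/log n). Hence, in some outcome, at least n of these m sums are at most (2 − ε) log n. Relabel n such indices as 1, …, n.

Label ij "present" if $y_i=y_j$ is a black vertex or $y_iy_j$ is a black edge. Label it "absent" in the corresponding white cases. This defines a light template, so some permutation π violates at most t of its edges.

Mark one end of each violated edge. Map the vertices π(i) with i marked injectively into S, and map every other π(i) to $y_i$. A pair involving a marked index goes to a gray edge, and every other pair respects the colors of K. Thus H ↦ K.

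By (F1), it follows that

$$\mathrm{ed}_H(p_*)>(1-\varepsilon)\frac{2\log n}{(A+B)n}.$$

Concavity and nonnegativity now give, for every p ∈ [0,1],

$$\mathrm{ed}_H(p)\ge\mathrm{ed}_H(p_*)\min\Big\{\frac p{p_*},\frac{1-p}{1-p_*}\Big\}\ge(1-\varepsilon)\frac{2\log n}{n}\min\Big\{\frac pB,\frac{1-p}A\Big\}.$$

Since ε was arbitrary, (2) follows. ∎

## References

1. J. Balogh and R. Martin, Edit distance and its computation, *Electron. J. Combin.* 15 (2008).
2. Z. Berikkyzy, R. Martin and C. Peck, On the edit distance of powers of cycles, arXiv:1509.07438.
3. Z. Blázsik, M. Hujter, A. Pluhár and Zs. Tuza, Graphs with no induced C₄ and 2K₂, *Discrete Math.* 115 (1993).
4. B. Bollobás, The chromatic number of random graphs, *Combinatorica* 8 (1988).
5. C. Cox, R. Martin and D. McGinnis, Accumulation points of the edit distance function, arXiv:2107.06706.
6. A. Frieze, On the independence number of random graphs, *Discrete Math.* 81 (1990).
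7. Y. Hu, Y. Shi and Y. Wei, The edit distance function of some graphs, arXiv:1707.07170.
8. A. Kathapurkar and R. Mycroft, Removing induced powers of cycles from a graph via fewest edits, arXiv:2307.14260.
9. S. Kitaev and R. Martin, The edit distance of word-representable and comparability graphs, arXiv:2605.18308.
10. E. Marchant and A. Thomason, Extremal graphs and multigraphs with two weighted colours, in *Fete of Combinatorics and Computer Science*, Springer, 2010.
11. C. McDiarmid, On the method of bounded differences, in *Surveys in Combinatorics*, Cambridge University Press, 1989.
12. R. Martin, The edit distance function and symmetrization, *Electron. J. Combin.* 20(3) (2013), P26.
13. R. Martin, On the computation of edit distance functions, arXiv:1012.3716.
14. R. Martin, The edit distance in graphs: methods, results and generalizations, in *Recent Trends in Combinatorics*, Springer, 2016.
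15. R. Martin and T. McKay, On the edit distance from $K_{2,t}$-free graphs, arXiv:1012.0800.
16. R. Martin and A. Riasanovsky, On the edit distance function of the random graph, arXiv:2007.08409.
17. C. McDiarmid and N. Yolov, Random perfect graphs, arXiv:1604.00890.
18. O. Riordan, Spanning subgraphs of random graphs, *Combin. Probab. Comput.* 9 (2000).
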